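\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\CC{\mathbb C}
\def\DD{\mathbb D}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\CO{\mathcal O}
\def\bs{\boldsymbol}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\reg{\mathrm{reg}}
\def\sing{\mathrm{sing}}
\def\supp{\operatorname{supp}}
\def\ddiv{\operatorname{div}}

\title[The multipole Lempert function on log terminal spaces]
{The multipole Lempert function is monotone on log terminal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that adding poles does not increase the Lempert function of a
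connected complex space with log terminal singularities, that this
fails for some normal spaces, and that it holds on every complex space
once finitely many suitable poles are present.
\end{abstract}

\maketitle

Let $X$ be a complex space (always reduced and second countable) and
let $\DD$ be the unit disc. A {\it pole function} on $X$ is a function
$\bs p:X\to[0,\infty)$ whose {\it pole set} $A=\{\bs p>0\}$ is
non-empty and at most countable. For $\varnothing\ne B\subset A$ we
write $\bs p_B:=\chi_B\bs p$. The {\it multipole Lempert function}
(cf.\ \cite{Com,Wik1}) is
$$
l_X(\bs p,z):=\inf\Big\{\prod_{a\in A}|\lambda_a|^{\bs p(a)}:
\phi\in\CO(\DD,X),\ \phi(0)=z,\ \phi(\lambda_a)=a\ (a\in A)\Big\},
$$
with $\inf\varnothing:=1$. If $\bs p=\chi_A$, we denote it by
$l_X(A,z)$.

F.~Wikstr\"om showed that $l_X(\bs p,\cdot)\le l_X(\bs p_B,\cdot)$ for
finite pole sets in convex domains \cite{Wik1}, and that this may be
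false on a complex space \cite{Wik2}. N.~Nikolov and P.~Pflug
\cite{NP} then obtained the formula
\begin{equation}\label{main}
l_X(\bs p,z)=\inf\{l_X(\bs p_B,z):\varnothing\ne B\subset A,\
B\text{ finite}\}
\end{equation}
for all domains in $\CC^n$. The construction of dense discs by
F.~Forstneri\v c and J.~Winkelmann \cite{FW} gives \eqref{main} on
connected manifolds too, although this is not stated there. These
methods do not reach discs that lie in the singular locus. In fact,
\cite{FW} contains a non-normal surface with a disc that cannot be
moved out of the singular locus.

The aim of this note is to deal with singular spaces. A point $x\in X$
is {\it of klt type} if it has a normal neighbourhood $U$ with an
effective $\QQ$-divisor $\Delta$ such that $(U,\Delta)$ is Kawamata
log terminal (klt). In analytic terms, for some such $U$ and some
$m\ge2$ there is a holomorphic section $s$ of $K^{-m}$ over $U_\reg$
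whose volume form $|s|^{-2/m}$ has finite integral; then
$\Delta=\frac1m\ddiv s$. Regular points and quotient, toric, canonical
and log terminal singularities are all of klt type.

\begin{theorem}\label{klt}
Let $X$ be an irreducible complex space and let $z\in X$ be of klt
type. Then \eqref{main} holds for every pole function $\bs p$ on $X$.
\end{theorem}

Nothing is assumed about the other singularities of $X$. The theorem
becomes false if ``of klt type'' is replaced by ``normal'', or even by
``rational and log canonical'' (Examples \ref{fermat} and
\ref{enriques}). However, a slightly weaker formula needs no
hypothesis at all.

\begin{theorem}\label{all}
Let $X$ be any complex space, $z\in X$, and let $A\subset X$ be
non-empty and at most countable. There is a non-empty finite set
$B_0\subset A$ such that
$$
l_X(\bs p,z)=\inf\{l_X(\bs p_B,z):B_0\subset B\subset A,\
B\text{ finite}\}
$$
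for every $\bs p$ with pole set $A$. Moreover,
$l_X(\bs p_{A_m},z)\to l_X(\bs p,z)$ whenever finite sets $A_m$
increase to $A$.
\end{theorem}

We also characterize the spaces $X$ for which \eqref{main} holds on
all domains (connected open subsets) of $X\times\CC$.

\begin{theorem}\label{char}
For a complex space $X$ the following are equivalent.
\begin{itemize}
\item[(a)] Formula \eqref{main} holds on every domain
$D\subset X\times\CC$, for all $\bs p$ and $z$.
\item[(b)] $l_D(B\cup\{b\},\cdot)\le l_D(B,\cdot)$ for every domain
$D\subset X\times\CC$, every non-empty finite $B\subset D$ and every
$b\in D$.
\item[(c)] $X$ is locally irreducible, and for any
$\phi\in\CO(\DD,X)$, $r<1$ and finite $\Lambda\subset r\DD$, the map
$\phi|_{r\DD}$ is a uniform limit of maps $\psi\in\CO(r\DD,X)$ with
$\psi=\phi$ on $\Lambda$ and $\psi(r\DD)\not\subset X_\sing$.
\end{itemize}
\end{theorem}

Example \ref{nonlocal} shows that (c) cannot be replaced by any
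condition on the germs of $X$.

The proofs rely on the following known results.

\begin{known}[{\cite[Proposition 1]{FW}}]\label{A}
Let $K=\overline\DD\cup[1,2]$ and let $f$ be a continuous map from $K$
to a complex manifold, holomorphic near $\overline\DD$. Then $f$ is a
uniform limit on $K$ of maps that are holomorphic near $K$ and agree
with $f$ on a given finite subset of $K$.
\end{known}

\begin{known}\label{B}
{\rm(i) (\cite[IV.3]{Kol2}, \cite[Chapter 4]{Deb})} Rational
connectedness is an open and closed condition in smooth projective
families. A rationally connected projective manifold $F$ is simply
connected, and for each $y\in F$ there is $g:\PP^1\to F$ with $g(0)=y$
and $g^*TF$ ample.

{\rm(ii) (\cite[Th\'eor\`eme 7.5]{CT}, based on \cite{GHS})} A smooth
projective geometrically rationally connected variety over $\CC((t))$
has a rational point.

{\rm(iii) (\cite{Zha}; see also \cite{HM})} If $(F,\Delta)$ is a
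projective klt pair and $-(K_F+\Delta)$ is ample, then $F$ is
rationally connected.
\end{known}

\begin{known}[{\cite[Theorem 1.8]{Fuj1}; see also \cite{DHP}}]\label{C}
Let $\mu:Y\to V$ be a projective bimeromorphic morphism of normal
complex spaces, let $(Y,\Xi)$ be klt, and let $\gamma\in V$. Over a
neighbourhood of $\gamma$ the pair has a log canonical model. That is,
there are a normal space $Z$, projective over $V$, and a bimeromorphic
map $Y\dashrightarrow Z$ over $V$ whose inverse contracts no divisor,
such that the push-forward $K_Z+\Xi_Z$ is ample over $V$ and, on a
common resolution, the pull-back of $K_Y+\Xi$ minus that of
$K_Z+\Xi_Z$ is effective.
\end{known}

Theorem \ref{C} is the analytic form of a result of \cite{BCHM}. We
also use the relative Kawamata--Viehweg vanishing theorem, the
negativity lemma and adjunction; see \cite{KM} and, for complex
spaces, \cite{Fuj1}.

By the {\it desingularization} $\pi:M\to X$ we mean a Hironaka
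desingularization of the normalization of $X$. It is proper,
surjective, biholomorphic over $X_\reg$, and projective over
relatively compact open sets. If $X$ is irreducible, then $M$ is
connected. If $X$ is normal, then $\pi^{-1}(X_\sing)$ is a simple
normal crossing (snc) divisor.

We say that $\phi\in\CO(\DD,X)$ {\it lifts} if for each $r<1$ there is
$\tilde\phi\in\CO(r\DD,M)$ with $\pi\circ\tilde\phi=\phi$. Constant
discs lift. So does any disc meeting $X_\reg$: it lifts off a discrete
set, and the closure of the lifted graph is a curve which is mapped
properly and bimeromorphically, hence biholomorphically, onto $\DD$.
For the same reason a disc lifts to the normalization if it contains a
normal point, or if $X$ is locally irreducible.

The first lemma is the argument of \cite[Proposition 2]{FW}, with the
initial nodes kept under control.

\begin{lemma}\label{add}
Let $X$ be irreducible, let $B\subset A$ be non-empty and finite, and
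let $\phi\in\CO(\DD,X)$ satisfy $\phi(0)=z$ and $\phi(\lambda_a)=a$,
$a\in B$. If $\phi$ lifts, then
$l_X(\bs p,z)\le\prod_{a\in B}|\lambda_a|^{\bs p(a)}$.
\end{lemma}

\begin{proof}
We first add one point $y\in M$ to a disc $\psi\in\CO(\DD,M)$ with a
finite set of nodes $\Lambda\ni0$. Let $r_k\uparrow1$, with
$\Lambda\subset r_k\DD$. Extend $\psi(r_k\,\cdot)$ continuously to
$K=\overline\DD\cup[1,2]$, with the value $y$ at $2$. Theorem \ref{A}
gives a map $g_k$ which is $1/k$-close to this extension on $K$ and
agrees with it on $r_k^{-1}\Lambda\cup\{2\}$. It is holomorphic on the
$\delta_k$-neighbourhood $\Omega_k$ of $K$, where we may assume that
$\delta_k\downarrow0$. The domains $\Omega_k$ are starlike. By
Carath\'eodory's kernel theorem, the Riemann maps
$\rho_k:\DD\to\Omega_k$ with $\rho_k(0)=0<\rho_k'(0)$, and their
inverses, converge to the identity locally uniformly on $\DD$. So the
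discs $g_k\circ\rho_k$ pass through $y$ and converge to $\psi$. For
$\lambda\in\Lambda$ they take the value $\psi(\lambda)$ at
$\rho_k^{-1}(\lambda/r_k)$, and these points tend to $\lambda$.

Now choose points $y_1,y_2,\dots\in M$ over the poles in
$A\setminus B$, a complete metric on $M$, $\eps>0$, and
$r\in(\max|\lambda_a|,1)$. Start from $\psi_0=\tilde\phi(r\,\cdot)$,
with the nodes $0$ and $\lambda_a/r$. Adding the points $y_j$ one by
one, each with a new node, we obtain discs $\psi_j$. We arrange that
$\psi_j$ is $2^{-j}$-close to $\psi_{j-1}$ on $(1-2^{-j})\DD$ and that
at the $j$th step each earlier node moves by less than $2^{-j}\eps$ in
the Poincar\'e distance. The node $0$ does not move. The discs and the
nodes converge (or the process stops). The projection of the limit
disc is centred at $z$, contains $A$, and has nodes over $B$ within
Poincar\'e distance $\eps$ of the points $\lambda_a/r$. The remaining
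factors in the product are at most $1$. Let $\eps\to0$ and $r\to1$.
\end{proof}

Thus the main task is to lift discs contained in $X_\sing$. For this
we need a version of the Graber--Harris--Starr theorem \cite{GHS} over
a disc.

\begin{proposition}\label{section}
Let $W$ be a connected complex manifold and let $f:W\to\DD$ be a
projective surjective holomorphic map whose fibre over some regular
value is rationally connected. Then $f$ has a holomorphic section over
$r\DD$ for every $r<1$.
\end{proposition}

For submersions this is contained in the work of Y.-H.~Du, B.~Guo and
S.-Y.~Xie \cite{DGX}; see also \cite{Wu} for related work on
approximation of sections. Our families are not algebraic and have
singular fibres, so we give a proof. The idea of removing a
$\bar\partial$-error by grafting rational curves comes from A.~Gournay
\cite{Gou}. Families of spheres and the reduction to a semilinear
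equation also appear in \cite{DGX}. We solve the equation by
averaging.

\begin{proof}
Let $\Sigma$ be the discrete set of critical values and let
$n=\dim W-1$. The fibres over $\DD\setminus\Sigma$ are rationally
connected by Theorem \ref{B}(i). If $n=0$, then $f$ is biholomorphic,
so let $n\ge1$.

{\it Step 1: a smooth section.} Near a point of $\Sigma$, say $0$, the
family is flat and is cut out in $\PP^N$ by homogeneous equations with
coefficients in $\CC\{t\}$. The induced map to the Hilbert scheme
sends a punctured disc into the Zariski open set of smooth rationally
connected subvarieties. Hence the same equations define such a variety
over $\CC((t))$. By Theorem \ref{B}(ii) they have a solution in
$\CC[[t]]^{N+1}$ with non-zero constant term. By Artin's approximation
theorem \cite{Art} there is a convergent solution with the same
constant term. So $f$ has holomorphic sections near the points of
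$\Sigma$.

Over $\DD\setminus\Sigma$, the map $f$ is a smooth fibre bundle with
connected and simply connected fibres. Since the base has real
dimension two, the local sections extend to a smooth section
$s:\DD\to W$ which is holomorphic near $\Sigma$. Note that $f$ is a
submersion along $s(\DD)$.

{\it Step 2: coordinates along $s$.} Trivialize the vertical tangent
bundle along $s$ smoothly. Locally in $t$ there are holomorphic
coordinates on $f^{-1}(t)$, centred at $s(t)$ and smooth in $t$, whose
differential at $s(t)$ is this trivialization. Patch them by a
partition of unity in $t$ and invert. We get a diffeomorphism
$\Theta(t,x)$ from a neighbourhood of $\DD\times\{0\}$ in
$\DD\times\CC^n$ onto a neighbourhood of $s(\DD)$. It is holomorphic
in $x$, and $f(\Theta(t,x))=t$, $\Theta(t,0)=s(t)$. For a
$\mathcal C^1$ map $u$ we have
\begin{equation}\label{dbar}
\partial_{\bar t}\big[\Theta(t,u(t))\big]
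=\Theta_x\big(u_{\bar t}-\alpha(t,u)\big),
\qquad \alpha:=-\Theta_x^{-1}\Theta_{\bar t}.
\end{equation}
The map $\alpha$ is smooth, holomorphic in $x$, and $\alpha(t,0)=0$
near $\Sigma$.

{\it Step 3: families of spheres.} Let $t\notin\Sigma$ and
$W_t=f^{-1}(t)$. Take $g:\PP^1\to W_t$ with $g(0)=s(t)$ and $g^*TW_t$
ample. Then $g^*TW\cong g^*TW_t\oplus\CO$ and
$H^1(\PP^1,g^*TW_t(-2))=0$. Hence the holomorphic maps $\PP^1\to W$
near $g$ form a manifold with tangent space $H^0(\PP^1,g^*TW)$ at $g$.
Each of them lies in a fibre, and taking the $1$-jet at $0$ is a
submersion from this manifold to the vertical tangent bundle. Choose a
holomorphic vertical frame near $s(t)$ whose members are close to
$g'(0)$, and compose each member with a local section of this
submersion. We obtain a neighbourhood $U$ of $s(t)$, disjoint from
$f^{-1}(\Sigma)$, and $n$ holomorphic maps
$$
G:U\times\PP^1\to W,\qquad G(y,0)=y,\quad f(G(y,w))=f(y),
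$$
for which the fields $\partial_wG(\cdot,0)$ form a vertical frame.

Fix $\rho\in(r,1)$. By compactness and a partition of unity, there are
finitely many such maps $G_k:U_k\times\PP^1\to W$, and smooth
functions $\beta_k$ with compact support in $s^{-1}(U_k)$, such that
$$
F(t,x):=\alpha(t,x)-\sum_k\beta_k(t)v_k(t,x)
$$
vanishes on $\rho\DD\times\{0\}$. Here
$v_k:=\Theta_x^{-1}\partial_wG_k(\Theta,0)$.

The operator $\partial_{\bar t}-F_x(t,0)$ defines a holomorphic vector
bundle on $\rho\DD$, which is trivial. So there is a smooth invertible
matrix function $P$ on $\rho\DD$ with $P_{\bar t}=F_x(t,0)P$.
Replacing $\Theta(t,x)$ by $\Theta(t,Px)$ turns $F$ into
$P^{-1}(F(t,Px)-P_{\bar t}x)$. Thus, with $K:=r\overline\DD$, we may
assume that
\begin{equation}\label{quad}
|F(t,x)|\le C_0|x|^2,\qquad t\in K,\ |x|\le\eps.
\end{equation}
We fix $\eps>0$ so small that $4C_0\eps\le1$ and that
$\Theta(t,x)\in U_k$ whenever $|x|\le\eps$ and $t\in K$ is at distance
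at most $\eps$ from $\supp\beta_k$.

{\it Step 4: grafting.} In the open unit square choose disjoint closed
discs of a common radius $\eta$, with centres $e_k$, one for each $k$.
Let $\chi\in\mathcal C_0^\infty(\eta\DD)$ be equal to $1$ near $0$.
For small $\delta>0$ and $q\in\ZZ+i\ZZ$ put $t_{kq}=\delta(q+e_k)$ and
$$
w_k(t)=-\frac{\delta^2}{\pi}\sum_q\frac{\beta_k(t_{kq})}{t-t_{kq}}\,
\chi\Big(\frac{t-t_{kq}}\delta\Big).
$$
These are smooth maps to $\PP^1$, with pairwise disjoint supports, and
they are holomorphic near their poles. The $\bar t$-derivative of
$w_k$, extended by zero at the poles, is
$$
m_k(t)=\sum_q\beta_k(t_{kq})\,\omega\Big(\frac{t-t_{kq}}\delta\Big),
\qquad\omega(\zeta):=-\frac{\chi_{\bar\zeta}(\zeta)}{\pi\zeta}.
$$
The Cauchy--Pompeiu formula gives $\int_\CC\omega=1$. Hence the $m_k$
are bounded uniformly in $\delta$ and, by Riemann sums,
$m_k\to\beta_k$ weak-$*$ in $L^\infty$ as $\delta\to0$. Moreover,
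$w_k=O(\delta)$ on $\supp m_k$.

Given $u\in\mathcal C^1(r\DD,\CC^n)$ with $|u|\le\eps$, define a
$\mathcal C^1$ section of $f$ by
$$
\sigma(t)=\begin{cases}
G_k\big(\Theta(t,u(t)),w_k(t)\big),&t\in\supp w_k,\\
\Theta(t,u(t)),&t\notin\bigcup_k\supp w_k.
\end{cases}
$$
For small $|w|$, the differential $d_yG_k(\cdot,w)$ is an isomorphism
of vertical tangent spaces. So
$$
V_k(t,x,w):=(d_yG_k\circ\Theta_x)^{-1}\partial_wG_k,
$$
with the derivatives of $G_k$ taken at $(\Theta(t,x),w)$, is smooth,
and $V_k(t,x,0)=v_k(t,x)$. By \eqref{dbar} and the chain rule,
$\sigma$ is holomorphic provided that
\begin{equation}\label{eq}
u_{\bar t}=F_\delta(t,u):=\alpha(t,u)-\sum_km_k(t)V_k(t,u,w_k(t)).
\end{equation}
The $k$th term is read as $0$ off $\supp m_k$, in particular near the
poles. The maps $F_\delta$ are smooth on $K\times\{|x|\le\eps\}$. They
are bounded and Lipschitz in $x$, uniformly in $\delta$. For each
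fixed continuous $u$ on $K$ with $|u|\le\eps$,
\begin{equation}\label{weak}
F_\delta(\cdot,u)-F(\cdot,u)
=\sum_k(\beta_k-m_k)v_k(\cdot,u)+O(\delta)\longrightarrow0
\quad\text{weak-}*.
\end{equation}

{\it Step 5: solving \eqref{eq}.} Consider the Cauchy--Green operator
$Tg(t)=\frac1\pi\int_K\frac{g(\tau)}{t-\tau}\,dA(\tau)$. It satisfies
$\|Tg\|_\infty\le2\|g\|_\infty$ and maps $L^\infty(K)$ boundedly into
$\mathcal C^{1/2}(K)$. Choose $L$ such that the $\frac12$-H\"older
constant of $\Phi_\delta(u):=T[F_\delta(\cdot,u)]$ is at most $L$ for
all small $\delta$ and all $|u|\le\eps$. Let $\mathcal K$ be the set
of maps $u:K\to\CC^n$ with $|u|\le\eps$ and $\frac12$-H\"older
constant at most $L$. It is convex and compact in the uniform norm.

The kernel of $T$ is integrable. So \eqref{weak} shows that, for
$u\in\mathcal K$, the functions $\Phi_\delta(u)$ converge to
$T[F(\cdot,u)]$ pointwise on $K$, and then uniformly by
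equicontinuity. Since the maps $\Phi_\delta$ are uniformly Lipschitz
and $\mathcal K$ is compact, the convergence is also uniform in $u$.
By \eqref{quad}, $\|T[F(\cdot,u)]\|_\infty\le2C_0\eps^2\le\eps/2$.
Therefore $\Phi_\delta(\mathcal K)\subset\mathcal K$ for small
$\delta$, and Schauder's theorem gives a fixed point $u$. As
$F_\delta(\cdot,u)$ is H\"older continuous, $u$ is $\mathcal C^1$ on
$r\DD$ and solves \eqref{eq}.
\end{proof}

\begin{proposition}\label{lift}
In an irreducible complex space, every disc passing through a point of
klt type lifts.
\end{proposition}

For algebraic curves in klt varieties the corresponding statement is
due to C.~Hacon and J.~McKernan \cite{HM}, whose rational chain
connectedness theorem was extended to complex spaces by O.~Fujino
\cite{Fuj2}. We need a rationally connected family over the whole
disc. To find it, we choose a global boundary as in \cite{dFH} and
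adapt the usual construction of plt blow-ups (cf.\ \cite[Lemma 1]{Xu}).

\begin{proof}
Let $\phi(t_0)$ be of klt type and let $|t_0|<r<r'<1$. Passing to the
normalization, we may assume that $X$ is normal, and then that
$\dim X\ge2$. By Siu's theorem \cite{Siu}, the graph $\Gamma$ of
$\phi$ has a connected Stein neighbourhood $V\subset X\times\DD$. The
point $\gamma_0=(\phi(t_0),t_0)\in V$ is of klt type.

{\it Step 1: a global boundary.} Let $s_0$ be a section of $K^{-m}$,
$m\ge2$, near $\gamma_0$, with $|s_0|^{-2/m}$ integrable. Since $V$ is
normal, the sections of $K^{-m}$ over the regular locus form a
coherent sheaf on $V$. By Cartan's Theorem A, finitely many global
sections $s_1,\dots,s_N$ generate it at $\gamma_0$. Thus
$(\sum_{j\ge1}|s_j|^2)^{-1/m}$ is integrable near $\gamma_0$. As
$m\ge2$, the integral of $|\sum c_js_j|^{-2/m}$ over the unit ball of
coefficients $c\in\CC^N$ is a finite constant times this form. By
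Fubini's theorem, $|s|^{-2/m}$ is integrable near $\gamma_0$ for some
$s=\sum c_js_j$. Put $\Delta=\frac1m\ddiv s$. Then
$m(K_V+\Delta)\sim0$, and $(V,\Delta)$ is klt near $\gamma_0$.

{\it Step 2: choice of a divisor.} Shrink $V$ to a relatively compact
Stein open set in which $\Gamma$ is the graph over $r'\DD$. Since $V$
is Stein, a relatively ample line bundle on the preimage of $V$ in
$M\times\DD$ is given by the negative of an effective divisor. Further
blow-ups give a projective resolution $\mu:Y\to V$, factoring through
$M\times\DD$, and an snc divisor with components $E_i$, containing the
exceptional locus, such that
$$
K_Y+\sum b_iE_i=\mu^*(K_V+\Delta),\qquad
\mathcal I_\Gamma\CO_Y=\CO_Y\Big(-\sum g_iE_i\Big),
$$
and $-\sum n_iE_i$ is $\mu$-ample for some integers $n_i\ge0$.

Choose $\gamma\in\Gamma$ at which $(V,\Delta)$ is klt. Avoiding a
countable set, we may assume that $\gamma\in\mu(E_i)$ only if
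$\Gamma\subset\mu(E_i)$, and that $\gamma$ is a regular value of
$E_i\to\Gamma$ whenever $\mu(E_i)=\Gamma$. Let $I$ be the finite set
of indices with $\gamma\in\mu(E_i)$. For $i\in I$ we have $b_i<1$, and
$g_i>0$ exactly when $\mu(E_i)=\Gamma$. The latter holds for some
$i\in I$.

The divisor $-\sum g_iE_i$ is relatively generated, so
$-\sum(g_i+\eps n_i)E_i$ is $\mu$-ample for rational $\eps>0$. Take
$\eps$ small and perturb the coefficients slightly. We get
$Q=\sum_{i\in I}d_iE_i$, with positive rational $d_i$, such that $-Q$
is $\mu$-ample over a neighbourhood of $\gamma$ and
$$
c:=\min_{i\in I}\frac{1-b_i}{d_i}>0
$$
is attained at a single index $i$, for which $g_i>0$. For this index
write $E=E_i$ and $b=b_i$.

It suffices to show that the fibre of $E\to\Gamma$ over a general
point near $\gamma$ is rationally connected. Indeed, Proposition
\ref{section} then gives a section of $E\to\Gamma\cong r'\DD$ over
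$r\DD$, and its image in $M$ lifts $\phi$. So from now on we shrink
$V$ around $\gamma$ freely, keeping the same letters for the
restricted divisors.

{\it Step 3: the fibres are connected.} Let $k>c$ be large and
divisible. Then $\CO_Y(-kQ)$ is generated by global sections, and
these are pull-backs of holomorphic functions on $V$. By Bertini's
theorem there is $g\in\CO(V)$ with $\ddiv(g\circ\mu)=kQ+H$, where
$H+\sum E_i$ is a reduced snc divisor. Put
$\Xi=\sum_{i\in I}(b_i+cd_i)E_i+\frac ckH$, so that
\begin{equation}\label{crepant}
K_Y+\Xi=\mu^*\big(K_V+\Delta+\tfrac ck\ddiv g\big).
\end{equation}
In $\Xi$ the divisor $E$ has coefficient $1$, all other coefficients
are less than $1$, and negative coefficients occur only on exceptional
divisors. Hence $R:=E-\lfloor\Xi\rfloor$ is effective and exceptional.
Over $V$, the divisor $R-E$ is $\QQ$-linearly equivalent to the sum of
$K_Y$, the fractional part of $\Xi-\frac ckH$, and the $\mu$-ample
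divisor $\frac ckH$. The vanishing theorem gives
$R^1\mu_*\CO_Y(R-E)=0$, so
$$
\CO_V=\mu_*\CO_Y(R)\longrightarrow\mu_*\CO_E(R)
$$
is surjective. The stalk of $\mu_*\CO_E(R)$ at $\gamma$ is thus a
cyclic module over a local ring, and so it is indecomposable. Each
connected component of $E\cap\mu^{-1}(\gamma)$ contributes a non-zero
direct summand. Hence this fibre is connected, and so are the nearby
ones. In particular, we may keep $E$ irreducible when shrinking $V$.

{\it Step 4: the fibres are rationally connected.} Choose an effective
$\QQ$-divisor $N$, whose support consists of all exceptional divisors
other than $E$, such that $\Xi+N-\frac12E$ has coefficients in
$[0,1)$. Let $h:Z\to V$ be the log canonical model of
$(Y,\Xi+N-\frac12E)$ given by Theorem \ref{C}. A subscript $Z$ will
denote strict transforms on $Z$.

By \eqref{crepant}, $N_Z-\frac12E_Z$ is $h$-ample. It is also
$h$-exceptional, as $\Gamma$ has codimension at least two. By the
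negativity lemma its coefficients are non-positive, so $N_Z=0$. If
$E_Z$ were zero as well, the last condition in Theorem \ref{C} would
make $N-\frac12E$ effective, which it is not. Thus $E_Z$ is the only
$h$-exceptional divisor, and $-E_Z$ is $\QQ$-Cartier and $h$-ample.
Consequently
$$
-(K_Z+\Delta_Z+E_Z)=-h^*(K_V+\Delta)-(1-b)E_Z
$$
is $h$-ample.

By \eqref{crepant}, the pairs $(Z,\Xi_Z)$ and $(Y,\Xi)$ have the same
discrepancies, so $E$ is the only divisor with discrepancy at most
$-1$. Since $\Delta_Z+E_Z\le\Xi_Z$, the pair $(Z,\Delta_Z+E_Z)$ is
purely log terminal. By adjunction, the normalization $S$ of $E_Z$
carries an effective $\QQ$-divisor $\Delta_S$ such that $(S,\Delta_S)$
is klt and $-(K_S+\Delta_S)$ is ample over $\Gamma$. A general fibre
of $S\to\Gamma$ inherits these two properties and is birational to the
corresponding fibre of $E\to\Gamma$. It is irreducible by Step 3, and
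rationally connected by Theorem \ref{B}(iii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{klt} and \ref{all}]
Let finite sets $A_m$ increase to $A$. A competitor for $\bs p$ is a
competitor for every $\bs p_{A_m}$, and the partial products converge
to the full one. Hence, on any complex space,
\begin{equation}\label{easy}
\limsup_{m\to\infty}l_X(\bs p_{A_m},z)\le l_X(\bs p,z).
\end{equation}
This is also true if there is no competitor, as the right side is then
$1$.

In Theorem \ref{klt}, all discs centred at $z$ lift by Proposition
\ref{lift}. So Lemma \ref{add} gives $l_X(\bs p,z)\le l_X(\bs p_B,z)$
for all non-empty finite $B\subset A$. Together with \eqref{easy},
this proves \eqref{main}.

For Theorem \ref{all}, put $X_0=X$ and $X_{k+1}=(X_k)_\sing$. Let
$\mathcal S$ be the finite family of all irreducible components of the
spaces $X_k$ that contain $z$. Choose a non-empty finite
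$B_0\subset A$ which meets $A\setminus S$ for every $S\in\mathcal S$
with $A\not\subset S$. Let $B_0\subset B\subset A$ with $B$ finite,
and let $\phi$ be a competitor for $l_X(\bs p_B,z)$. Take the largest
$k$ with $\phi(\DD)\subset X_k$. Then $\phi(\DD)$ lies in a component
$S\in\mathcal S$ of $X_k$ and meets $S_\reg$. So $\phi$ lifts to the
desingularization of $S$. Since $B_0\subset S$, we have $A\subset S$.
Lemma \ref{add}, applied to $S$, yields
$$
l_X(\bs p,z)\le l_S(\bs p,z)\le\prod_{a\in B}|\lambda_a|^{\bs p(a)}.
$$
Thus $l_X(\bs p,z)\le l_X(\bs p_B,z)$, and \eqref{easy} gives both
assertions.
\end{proof}

The next lemma goes in the opposite direction: monotonicity produces
discs. It will be used for Theorem \ref{char} and for all the
examples.

\begin{lemma}\label{schwarz}
Let $t\in\CO(X,\DD)$ have a holomorphic section $\phi$, and let
$Z\subset X$ be an analytic subset. Let $\Lambda\subset\DD$ be a
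finite set with at least two points, $\tau\in\Lambda$, $z=\phi(\tau)$
and $B=\phi(\Lambda\setminus\{\tau\})$. Suppose that
$$
l_X(B\cup\{b_k\},z)\le l_X(B,z)
$$
for some points $b_k\in X\setminus Z$ with $|t(b_k)|\to1$. Then, for
every $r<1$ with $\Lambda\subset r\DD$, the map $t$ has a holomorphic
section over $r\DD$ which agrees with $\phi$ on $\Lambda$ and is not
contained in $Z$.
\end{lemma}

\begin{proof}
After an automorphism of $\DD$, we have $\tau=0$ and
$\Lambda=\{0,\lambda_1,\dots,\lambda_m\}$. Since
$l_X(B,z)\le\prod|\lambda_j|<1$, there are discs $\psi_k$ with
$\psi_k(0)=z$, $\psi_k(\mu_{jk})=\phi(\lambda_j)$, $\psi_k(\nu_k)=b_k$
and
$$
\limsup_{k\to\infty}|\nu_k|\prod_j|\mu_{jk}|\le\prod_j|\lambda_j|.
$$
The Schwarz lemma for $h_k=t\circ\psi_k$ gives $|\nu_k|\ge|t(b_k)|$
and $|\mu_{jk}|\ge|\lambda_j|$. Hence $|\mu_{jk}|\to|\lambda_j|$, and
every limit of the $h_k$ is a rotation. Passing to a subsequence and
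rotating, we may assume that $h_k\to\mathrm{id}$ and
$\mu_{jk}\to\lambda_j$. Fix $r'\in(r,1)$. For large $k$ the function
$h_k$ is injective on $r'\DD$ and $h_k(r'\DD)\supset r\DD$. The set
$\psi_k^{-1}(Z)$ is discrete, because $b_k\notin Z$. So
$\psi_k\circ(h_k|_{r'\DD})^{-1}$ is the required section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Clearly (a) implies (b).

Assume (b). If $X$ is not locally irreducible, then some domain
$D\subset X\times\CC$ is reducible. Take regular points $a,b$ in
different irreducible components of $D$. No disc contains both, so
$l_D(\{a,b\},a)=1>0=l_D(\{a\},a)$, a contradiction.

Now let $\phi,r,\Lambda$ be as in (c). We may enlarge $\Lambda$ so
that it has at least two points. Fix a metric $d$ inducing the
topology of $X$, and $\eps>0$. Let $D$ be the connected component of
$\{(x,t)\in X\times\DD:d(x,\phi(t))<\eps\}$ that contains the graph of
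$\phi$. It has regular points with $|t|$ arbitrarily close to $1$.
Lemma \ref{schwarz}, applied to $D$ and $Z=D_\sing$, gives a map
$\psi$ as in (c) which is $\eps$-close to $\phi$.

Assume (c). Then every domain $D\subset X\times\CC$ is irreducible.
Let $(\phi,h)$ be a competitor for $l_D(\bs p_B,z)$, with $B$ finite
and nodes $\lambda_a\in r\DD$. Apply (c) to the set $\Lambda$
consisting of $0$ and these nodes. If $\psi$ is close enough to
$\phi$, then $\lambda\mapsto(\psi,h)(r\lambda)$ is a competitor in $D$
with nodes $\lambda_a/r$. It meets $D_\reg$, so it lifts. By Lemma
\ref{add}, letting $r\to1$, we get $l_D(\bs p,z)\le l_D(\bs p_B,z)$.
Now \eqref{easy} gives (a).
\end{proof}

\begin{remark}
Proposition \ref{lift} and Lemma \ref{add} give a little more than
Theorem \ref{klt}. On an irreducible space,
$l_X(\bs p,z)\le l_X(\bs p_B,z)$ as soon as one point of $B\cup\{z\}$
is of klt type. For infinite $B$, use \eqref{easy}.
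\end{remark}

In low dimensions weaker assumptions on the singularities are enough.

\begin{corollary}\label{cor}
Let $X$ be a connected complex space. Assume that
\begin{itemize}
\item[(a)] $X$ is locally irreducible and its normalization is of klt
type outside a discrete set (the latter is automatic if
$\dim X\le2$), or
\item[(b)] $X$ is three-dimensional and has rational singularities.
\end{itemize}
Then \eqref{main} holds at every point of $X$, and
$l_X(\bs q,\cdot)\le l_X(\bs p,\cdot)$ for all pole functions
$\bs p\le\bs q$. Moreover, the discs with dense image are dense in
$\CO(\DD,X)$.
\end{corollary}

\begin{proof}
It suffices to show that every disc $\phi$ lifts. Indeed, \eqref{main}
then follows from Lemma \ref{add} and \eqref{easy}. It implies the
second assertion, since increasing the weights decreases the products.
The last assertion follows by applying to $\tilde\phi(r\,\cdot)$ the
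same assertion for the manifold $M$, which is \cite[Theorem 1]{FW}.

In case (a), lift $\phi$ to the normalization. There it is constant or
passes through a point of klt type, so Proposition \ref{lift} applies.

In case (b), we may assume that $\phi$ is non-constant and lies in an
irreducible curve $C\subset X_\sing$. Off a discrete subset of $C$,
the strata of the divisor $\pi^{-1}(X_\sing)$ lying over $C$ are
submersive over $C$. The fibres $F$ of $\pi$ there are connected nodal
curves with smooth components. Near such a point $R^1\pi_*\CO_M=0$,
and $R^2\pi_*$ vanishes on coherent sheaves, so $H^1(F,\CO_F)=0$. Thus
$F$ is a tree of rational curves. The centre of a finite tree is a
vertex or an edge, and it is fixed by the monodromy. Hence there is a
stratum $W$ whose general fibre over $C$ is $\PP^1$ or a point. Apply
Proposition \ref{section}, over smaller discs, to a desingularization
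of the component of $\DD\times_CW$ that dominates $\DD$.
\end{proof}

The next two examples show that the dimensions $2$ and $3$ in
Corollary \ref{cor} cannot be increased. The first uses a classical
form without non-trivial zeros over $\CC((t))$.

\begin{example}\label{fermat}
For $d>n\ge2$ let
$$
X=\{(x,t)\in\CC^{n+1}\times\DD:\
x_0^d+tx_1^d+\dots+t^nx_n^d=0\},\qquad Z=\{x=0\}.
$$
This hypersurface is connected. Its singular locus
$Z\cup\{t=x_0=x_1=0\}$ has codimension two, so it is normal. A
holomorphic section of $t$ near $0$ must lie in $Z$, since non-zero
terms $t^jx_j(t)^d$ have different orders modulo $d$. By Lemma
\ref{schwarz}, for any distinct $z,a\in Z$ we have
\begin{equation}\label{fail}
l_X(\{a,b\},z)>l_X(\{a\},z)
\end{equation}
for all $b\in X\setminus Z$ with $|t(b)|$ close enough to $1$. For
$n=2$ this happens on a normal threefold.

If $t(z)\ne0$, then the germ $(X,z)$ is the product of $\CC$ and the
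cone $\{y_0^d+\dots+y_n^d=0\}$. Such a product is klt exactly when
$d\le n$, and it is log canonical for $d=n+1$. So Theorem \ref{klt} is
optimal for these germs: \eqref{main} holds at $z$ for all irreducible
spaces with this germ if and only if $d\le n$.
\end{example}

\begin{example}\label{enriques}
G.~Lafon \cite{Laf} constructed an Enriques surface $S$ over $\CC(t)$
with no point over $\CC((t))$. Let $g:W\to\CC$ be a relative minimal
model of $S$; it is a terminal threefold, projective over $\CC$. Since
$2K_S\sim0$, the relatively nef divisor $K_W$ is $\QQ$-linearly
equivalent to a vertical one. By Zariski's lemma, $K_W\sim_\QQ0$. Take
a $g$-ample line bundle $L$ and put
$$
X'=\operatorname{Spec}\bigoplus_{k\ge0}H^0(W,L^k).
$$
This normal fourfold is obtained from the total space $T$ of $L^{-1}$
by contracting the zero section $W$ onto a line $Z$ with coordinate
$t$.

The pair $(T,W)$ is purely log terminal and $K_T+W\sim_\QQ0$, so $X'$
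is log canonical. Next, $H^i(W,L^k)=0$ for $i,k>0$ by the vanishing
theorem. The sheaves $R^ig_*\CO_W$ are locally free, by duality and
the torsion-freeness of the higher direct images of the canonical
sheaf of a resolution \cite{Kol1}. For $i>0$ their rank is
$h^i(S,\CO_S)=0$. Thus $H^i(T,\CO_T)=0$ for $i>0$. Since $T$ has
rational singularities, so does $X'$.

A holomorphic section of $t$ near $0$ which is not contained in $Z$
would lift to $T$ and give a point of $S$ over $\CC((t))$. Hence Lemma
\ref{schwarz} gives \eqref{fail} on the connected space
$X=X'\cap\{|t|<1\}$, all of whose singularities are rational and log
canonical.
\end{example}

We finish by showing that monotonicity is not a local property, even
for normal spaces.

\begin{example}\label{nonlocal}
Let
$$
X_R=\{(x,y,w,t)\in\CC^3\times R\DD:\ tx^4+(t^2-1)y^4+w^4=0\}.
$$
It is a connected normal threefold with singular locus
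$Z=\{x=y=w=0\}$.

The functions $t$ and $t^2-1$ have no common zero. So every point of
$R\DD$ lies in a disc $U$ on which the equation has a nowhere zero
holomorphic solution $v:U\to\CC^3$. The open set
$t^{-1}(U)\subset X_R$ satisfies condition (c) of Theorem \ref{char}.
Indeed, a disc $(0,h)$ in its singular locus is approximated by
$(\eps q\cdot(v\circ h),h)$, where $q\not\equiv0$ is a polynomial
vanishing on $\Lambda$. Thus \eqref{main} holds on all domains in
$t^{-1}(U)\times\CC$, and therefore on all domains in $t^{-1}(U)$.

Nevertheless, \eqref{main} fails on $X_R$ for large $R$. Otherwise
Lemma \ref{schwarz}, applied to $t/R$, would give non-trivial
holomorphic solutions $(x,y,w)$ on arbitrarily large discs. Consider
the smooth affine curve $C=\{\xi^4=t,\ \eta^4=t^2-1\}$, a Galois cover
of the $t$-line with group $(\ZZ/4\ZZ)^2$. The solutions define
equivariant holomorphic maps $[\xi x:\eta y:w]$ from open sets
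exhausting $C$ to the Fermat quartic. The quartic is compact and
hyperbolic. So a subsequence converges to an equivariant holomorphic
map $[f_0:f_1:f_2]$ on $C$, which is algebraic by the big Picard
theorem. The invariant map $[f_0/\xi:f_1/\eta:f_2]$ is rational in $t$
and yields a non-trivial polynomial solution. This is impossible,
because the degrees of the non-zero terms among $tx^4$, $(t^2-1)y^4$
and $w^4$ are different modulo $4$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Art} M.~Artin, {\it On the solutions of analytic equations},
Invent. Math. 5 (1968), 277--291.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~McKernan,
{\it Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem{CT} J.-L.~Colliot-Th\'el\`ene, {\it Vari\'et\'es presque
rationnelles, leurs points rationnels et leurs d\'eg\'en\'erescences},
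in: Arithmetic Geometry, Lecture Notes in Math. 2009, Springer, 2011,
1--44.

\bibitem{Com} D.~Coman, {\it The pluricomplex Green function with two
poles of the unit ball of $\CC^n$}, Pacific J. Math. 194 (2000),
257--283.

\bibitem{DHP} O.~Das, C.~Hacon, M.~P\u aun, {\it On the 4-dimensional
minimal model program for K\"ahler varieties}, Adv. Math. 443 (2024).

\bibitem{Deb} O.~Debarre, {\it Higher-Dimensional Algebraic Geometry},
Springer, 2001.

\bibitem{dFH} T.~de Fernex, C.~D.~Hacon, {\it Singularities on normal
varieties}, Compos. Math. 145 (2009), 393--414.

\bibitem{DGX} Y.-H.~Du, B.~Guo, S.-Y.~Xie, {\it Analytic and algebraic
Oka-1 approximation for smooth projective morphisms with rationally
connected fibers}, arXiv:2609.11883.

\bibitem{FW} F.~Forstneri\v c, J.~Winkelmann, {\it Holomorphic discs
with dense images}, Math. Res. Lett. 12 (2005), 265--268.

\bibitem{Fuj1} O.~Fujino, {\it Minimal model program for projective
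morphisms between complex analytic spaces}, arXiv:2201.11315.

\bibitem{Fuj2} O.~Fujino, {\it Rational chain connectedness in the
complex analytic setting}, arXiv:2602.19415.

\bibitem{Gou} A.~Gournay, {\it A Runge approximation theorem for
pseudo-holomorphic maps}, Geom. Funct. Anal. 22 (2012), 311--351.

\bibitem{GHS} T.~Graber, J.~Harris, J.~Starr, {\it Families of
rationally connected varieties}, J. Amer. Math. Soc. 16 (2003),
57--67.

\bibitem{HM} C.~D.~Hacon, J.~McKernan, {\it On Shokurov's rational
connectedness conjecture}, Duke Math. J. 138 (2007), 119--136.

\bibitem{Kol1} J.~Koll\'ar, {\it Higher direct images of dualizing
sheaves I}, Ann. of Math. 123 (1986), 11--42.

\bibitem{Kol2} J.~Koll\'ar, {\it Rational Curves on Algebraic
Varieties}, Springer, 1996.

\bibitem{KM} J.~Koll\'ar, S.~Mori, {\it Birational Geometry of
Algebraic Varieties}, Cambridge Univ. Press, 1998.

\bibitem{Laf} G.~Lafon, {\it Une surface d'Enriques sans point sur
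$\CC((t))$}, C. R. Math. Acad. Sci. Paris 338 (2004), 51--54.

\bibitem{NP} N.~Nikolov, P.~Pflug, {\it The multipole Lempert function
is monotone under inclusion of pole sets}, Michigan Math. J. 54
(2006), 111--116.

\bibitem{Siu} Y.-T.~Siu, {\it Every Stein subvariety admits a Stein
neighborhood}, Invent. Math. 38 (1976), 89--100.

\bibitem{Wik1} F.~Wikstr\"om, {\it Non-linearity of the pluricomplex
Green function}, Proc. Amer. Math. Soc. 129 (2001), 1051--1056.

\bibitem{Wik2} F.~Wikstr\"om, {\it Qualitative properties of
biholomorphically invariant functions with multiple poles}, preprint,
2004.

\bibitem{Wu} P.~Wu, {\it Approximation of sections over real curves},
arXiv:2611.41331.

\bibitem{Xu} C.~Xu, {\it Finiteness of algebraic fundamental groups},
Compos. Math. 150 (2014), 409--414.

\bibitem{Zha} Q.~Zhang, {\it Rational connectedness of log $\QQ$-Fano
varieties}, J. Reine Angew. Math. 590 (2006), 131--142.

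\end{thebibliography}

\end{document}
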